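\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Roth's theorem in the Piatetski--Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirek proved that a set of positive relative upper density in the primes of the form $\lfloor h(n)\rfloor$ contains a three--term arithmetic progression, whenever $h$ is a regular function growing like $x^c$ with $1\le c<72/71$. We give a short proof, valid for $1\le c<12/11$, which uses only classical tools. Dirichlet's approximation theorem covers the sequence $\lfloor h(n)\rfloor$ economically by long arithmetic progressions, and inside each of them the large sieve reduces the problem to Roth's original theorem.
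\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $A\subseteq S\subseteq\N$. The upper density of $A$ relative to $S$ is $\limsup_{N\to\infty}|A\cap[1,N]|/|S\cap[1,N]|$. We call a set \emph{progression--free} if it contains no triple $a,a+d,a+2d$ with $d\ne0$. Roth \cite{Roth} proved that a progression--free set has density zero in $\N$, and Green \cite{G} proved the same relative to the set $\PP$ of primes.

A much thinner set is formed by the Piatetski--Shapiro primes
$$\PP_\gamma=\PP\cap\{\lfloor n^{1/\gamma}\rfloor:n\in\N\}.$$
For $11/12<\gamma<1$ there are $(1+o(1))N^\gamma/\log N$ of them up to $N$, see \cite{PS}. Mirek \cite{M} established Roth's theorem in $\PP_\gamma$ for $\gamma>71/72$ by means of a restriction theorem for this set. Daskalakis \cite{D} extended that method to other thin sets of primes, and Sun, Du and Pan \cite{SDP} developed restriction and transference for $\PP_\gamma$ in a much wider range of $\gamma$. Longer progressions were found, for $\gamma$ close to $1$, by Li and Pan \cite{LP} and by Shao and Sun \cite{SS}. These arguments treat $\PP_\gamma$ as a polynomially sparse subset of a long interval and show that it is suitably pseudorandom. We shall instead remove the polynomial sparsity at the outset, by an elementary covering argument. The model case is the following.

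\begin{thm}\label{PSthm}
If $11/12<\gamma<1$, then no subset of $\PP_\gamma$ of positive relative upper density is progression--free.
\end{thm}

We write $U\lesssim V$ or $U=O(V)$ if $|U|\le CV$ for a constant $C$, and $U\simeq V$ if $U\lesssim V\lesssim U$. Constants may depend on the function $h$ below, and other dependence is shown by subscripts. We put $e(t)=e^{2\pi it}$ and $\Z_M=\Z/M\Z$. The functions of Euler, M\"obius and von Mangoldt are $\phi$, $\mu$ and $\Lambda$. The general result concerns the class of functions used in \cite{M}, which goes back to Leitmann \cite{L}.

\begin{defn}
For $c\in[1,2)$, the class $\mathcal F_c$ consists of the $\mathcal C^3$ functions $h:[x_0,\infty)\to[1,\infty)$, where $x_0\ge1$, such that $h'>0$, $h''>0$ and
$$h(x)=C_hx^c\exp\Big(\int_{x_0}^x\frac{\vt(t)}{t}\,dt\Big),$$
with $C_h>0$ and a $\mathcal C^2$ function $\vt$ tending to $0$ at infinity. It is further required that, as $x\to\infty$,
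\begin{enumerate}
\item[(i)] if $c>1$, then $x\vt'(x)$ and $x^2\vt''(x)$ are $o(1)$;
\item[(ii)] if $c=1$, then $x\vt'(x)$ and $x^2\vt''(x)$ are $o(\vt(x))$, $h(x)/x\to\infty$, and $\vt$ is positive and decreasing with $1/\vt(x)\lesssim_\eps x^\eps$ for all $\eps>0$.
\end{enumerate}
\end{defn}

For $h\in\mathcal F_c$ let $\vp$ be the inverse of $h$, let $\gamma=1/c$, and let $\PP_h$ be the set of primes of the form $\lfloor h(n)\rfloor$. The main theorem of \cite{M} is the case $c<72/71$ of the next statement, and Theorem \ref{PSthm} is the case $h(x)=x^{1/\gamma}$.

\begin{thm}\label{main}
Let $c\in[1,12/11)$ and $h\in\mathcal F_c$. If $A\subseteq\PP_h$ satisfies
$\limsup_{N\to\infty}\frac{|A\cap[1,N]|}{|\PP_h\cap[1,N]|}>0$,
then $A$ contains a non--trivial three--term arithmetic progression.
\end{thm}

The key observation is that the $X$ or so values $\lfloor h(n)\rfloor$ with $X<n\le 2X$ fit into long arithmetic progressions having only $O(X)$ terms altogether.

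\begin{lem}\label{cover}
Let $c\in[1,2)$, $h\in\mathcal F_c$, let $X$ be large and $L=\lfloor X^{(2-c)/5}\rfloor$. Then $\{\lfloor h(n)\rfloor:X<n\le2X\}$ is covered by a family $\mathcal Q$ of $L$--term arithmetic progressions of integers, whose differences $d_Q\ge1$ satisfy
\begin{equation}\label{coversum}
|\mathcal Q|\le\sum_{Q\in\mathcal Q}\frac{d_Q}{\phi(d_Q)}\lesssim\frac XL.
\end{equation}
\end{lem}

Inside a single progression the function $h$ plays no role. What we need there is a form of Green's theorem which is uniform in the progression.

\begin{thm}\label{AP}
For every $\alpha>0$ there is $L_0(\alpha)$ with the following property. If $Q$ is any arithmetic progression of $L\ge L_0(\alpha)$ integers, with difference $d\ge1$, then every progression--free set of primes in $Q$ has at most $\alpha\frac{d}{\phi(d)}\frac{L}{\log L}$ elements.
\end{thm}

We prove this directly from the large sieve and Roth's theorem. Together with Lemma \ref{cover} it shows, for all $c<2$, that a progression--free subset of $\PP_h$ has $o(\vp(N)/\log N)$ elements up to $N$. The condition $c<12/11$ is needed only to know that $\PP_h$ itself is larger than this.

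\begin{lem}\label{count}
If $c\in[1,12/11)$ and $h\in\mathcal F_c$, then $|\PP_h\cap[1,N]|\gtrsim\vp(N)/\log N$ for all large $N$.
\end{lem}

Lemma \ref{count} is a weak form of the prime number theorem of Piatetski--Shapiro and Leitmann \cite{PS,L}. We include a proof along standard lines (compare \cite{GK,HB}), so that no fact about $\PP_h$ has to be quoted.

The proof in \cite{M} rests on an asymptotic formula for exponential sums over $\PP_h$ in residue classes, uniform in the frequency. It also needs the Bourgain--Green restriction theorem, its extension to $\PP_h$ by interpolation, and Green's Fourier estimates for the primes, and hence the circle method and the Siegel--Walfisz theorem. None of these is used here, and neither is the prime number theorem. A reader willing to quote \cite{L} and the theorem of Kelley and Meka \cite{KM} needs only Section \ref{sech} and Step 1 of Section \ref{seccover}; see Remark \ref{KM}.

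Several ingredients have precedents. The closest to Lemma \ref{cover} is the work of Saito and Yoshida \cite{SY}, who used the near linearity of $n^c$ to find progressions in subsets of positive relative density of the whole sequence $\lfloor n^c\rfloor$. That result does not reach the primes. Local linearization of this sequence and rational approximation of the slope appear in \cite{Sp,MS}, and cutting an interval into progressions by Dirichlet's theorem goes back to \cite{Roth}. The proof of Theorem \ref{AP} follows Green's transference scheme \cite{G}, including the $W$--trick. Green and Tao \cite{GT} showed that sieve information suffices for this scheme, and the use of an $L^2$ bound for the smoothed function is due to Helfgott and de Roton \cite{HdR}. Lemma \ref{restr} is a version for progressions of an inequality of Ramar\'e \cite[Theorem 1.1]{R}. We borrow his idea of leaving a few primes out of the sieve, but replace his enveloping sieve by the classical large sieve proof of the Brun--Titchmarsh inequality (see \cite{Mo1}).

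Sections \ref{sech} and \ref{sectools} contain the preliminaries. Lemma \ref{cover} is proved in Section \ref{seccover} and Theorem \ref{AP} in Section \ref{secAP}. We deduce Theorem \ref{main} in Section \ref{secmain}, leaving Lemma \ref{count} to Section \ref{seccount}.

\section{Growth of the functions $h$ and $\vp$}\label{sech}

Say that a positive $\mathcal C^1$ function $g$ has \emph{index} $\rho$ if $xg'(x)/g(x)\to\rho$ as $x\to\infty$. Integration then gives $g(x)=x^{\rho+o(1)}$, and $g(y)\simeq g(x)$ for large $x$ and $x\le y\le3x$. Indices add under multiplication, and they multiply under composition if the inner function tends to infinity.

\begin{lem}\label{index}
Let $c\in[1,2)$ and $h\in\mathcal F_c$. Then $h,h',h''$ have indices $c,c-1,c-2$, and $\vp,\vp',-\vp''$ have indices $\gamma,\gamma-1,\gamma-2$. Moreover, $h'$ increases to infinity and $\vp'$ decreases to zero.
\end{lem}

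\begin{proof}
We have $xh'=(c+\vt)h$ and $x^2h''=\psi h$, where
$$\psi=(c+\vt)(c-1+\vt)+x\vt',\qquad x\psi'=2(c+\vt)x\vt'+x^2\vt''.$$
If $c>1$, then $\psi\to c(c-1)$ and $x\psi'\to0$. If $c=1$, then $\psi/\vt\to1$ and $x\psi'=o(\vt)$. In both cases $\psi$ and $c+\vt$ have index $0$, which gives the indices of $h,h',h''$. Also $h'(x)\sim ch(x)/x\to\infty$. The rest follows from $x\vp'/\vp=1/(c+\vt(\vp))$, $\vp'=1/h'(\vp)$ and $-\vp''=h''(\vp)/h'(\vp)^3$.
\end{proof}

\section{Classical tools}\label{sectools}

Apart from Dirichlet's approximation theorem, the divisor bound, and the elementary estimates of Mertens and Chebyshev,
$$\prod_{p\le x}\frac p{p-1}\lesssim\log 2x,\qquad\sum_{x<n\le2x}\Lambda(n)\gtrsim x\qquad(x\ge1),$$
we use the following results.

\subsection{Roth's theorem and the large sieve}

\begin{thm}[Roth \cite{Roth}, in the form of Varnavides \cite{V}]\label{RV}
For every $\delta>0$ there is $\kappa>0$ such that, for all large $M$ and all $G\subseteq\Z_M$ with $|G|\ge\delta M$, at least $\kappa M^2$ pairs $(x,y)\in\Z_M^2$ satisfy $x,x+y,x+2y\in G$.
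\end{thm}

\begin{lem}[{Large sieve, \cite[Theorem 7.7]{IK}}]\label{LS}
If $B\subseteq\{0,\dots,M-1\}$ and the real numbers $\theta_j$ are at least $1/M$ apart modulo $1$, then $\sum_j\big|\sum_{b\in B}e(b\theta_j)\big|^2\le2M|B|$.
\end{lem}

\subsection{Tools for counting primes}
These are needed only in Section \ref{seccount}.

\begin{lem}[{Van der Corput, \cite[Theorem 2.2]{GK}}]\label{vdc}
Let $I$ be an interval of length at most $Y$, where $Y\ge1$. If $F\in\mathcal C^2(I)$ is real and $|F''|\simeq\eta>0$ on $I$, then $\sum_{n\in I}e(F(n))\lesssim Y\eta^{1/2}+\eta^{-1/2}$.
\end{lem}

\begin{lem}[{Vaughan, \cite[Proposition 13.4]{IK}}]\label{vaughan}
Let $*$ denote Dirichlet convolution, and let subscripts restrict the support. On the integers $n>U\ge1$,
$$\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\Lambda_{>U}*(\mu_{>U}*1).$$
\end{lem}

\begin{lem}[{Erd\H os--Tur\'an, \cite[Chapter 1]{Mo2}}]\label{ET}
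There is an absolute constant $C_0$ such that, for finitely many real numbers $t_n$ with weights $w_n\ge0$, and all $\Delta\in(0,1)$ and $H\in\N$,
$$\Big|\sum_{n:\,\{t_n\}<\Delta}w_n-\Delta\sum_nw_n\Big|\le\frac{C_0}H\sum_nw_n+C_0\sum_{m=1}^H\frac1m\Big|\sum_nw_ne(mt_n)\Big|.$$
\end{lem}

The last inequality is usually stated with $w_n=1$. Repeating points gives rational weights, and the general case follows by continuity.

\section{Covering by progressions and the proof of Lemma \ref{cover}}\label{seccover}

Put $\lambda=h''(X)=X^{c-2+o(1)}$. By Lemma \ref{index} and the choice of $L$,
\begin{equation}\label{sizes}
h''\simeq\lambda\ \text{ on }[X,3X],\qquad L^4\lambda=o(1),\qquad LX\lambda\ge X^{1/5+o(1)}.
\end{equation}

\noindent\textbf{Step 1. The progressions.}
Cover $(X,2X]$ by the blocks $(u,u+L^2]$, where $u$ runs over those of the points $X,X+L^2,X+2L^2,\dots$ which lie in $[X,2X]$. For each $u$, Dirichlet's theorem provides integers $q=q_u$ and $d=d_u$ with
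\begin{equation}\label{dir}
1\le q\le L,\qquad|qh'(u)-d|\le1/L.
\end{equation}
Since $2\le h'(u)\le X$, we have $1\le d\le X^2$.

The block is covered by $\lceil L/q\rceil$ consecutive intervals of length $qL$, and the integers in each interval split into $q$ progressions $\{n+jq:0\le j<L\}$. This makes at most $2L$ progressions, all inside $(u,u+2L^2]$. On any one of them the mean value theorem gives, for some $t\in(u,u+2L^2]$,
$$|h(n+jq)-h(n)-jd|\le jq\,|h'(t)-h'(u)|+j\,|qh'(u)-d|\le O(L^4\lambda)+1\le2.$$
Therefore
$$\lfloor h(n+jq)\rfloor\in\lfloor h(n)\rfloor+jd+\{-2,-1,0,1,2\}\qquad(0\le j<L).$$
So the values of $\lfloor h\rfloor$ at the integers of the block are covered by at most $10L$ progressions with $L$ terms and difference $d_u$. Let $\mathcal Q$ collect these progressions over all blocks. There are $O(X/L^2)$ blocks, so $|\mathcal Q|\lesssim X/L$.

\medskip
\noindent\textbf{Step 2. The differences.}
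For \eqref{coversum} it remains to show that $\sum_ud_u/\phi(d_u)\lesssim X/L^2$. Since $d/\phi(d)\lesssim\prod_{p\mid d}(1+1/p)\le\sum_{k\mid d}1/k$, every interval $I\subseteq[1,X^2]$, of length $|I|$, satisfies
$$\sum_{d\in I}\frac d{\phi(d)}\lesssim\sum_{k\le X^2}\frac1k\Big(\frac{|I|}k+1\Big)\lesssim|I|+\log X.$$
For a given $q$, \eqref{dir} confines $d$ to $[qh'(X)-1,qh'(2X)+1]$, an interval of length $O(qX\lambda+1)$. For a given pair $(q,d)$, it confines $h'(u)$ to an interval of length $2/(qL)$. The numbers $h'(u)$ are $\gtrsim L^2\lambda$ apart, so this pair occurs for $O(1+1/(qL^3\lambda))=O(1/(qL^3\lambda))$ blocks. Hence, by \eqref{sizes},
$$\sum_u\frac{d_u}{\phi(d_u)}\lesssim\sum_{q\le L}\frac{qX\lambda+\log X}{qL^3\lambda}\lesssim\frac X{L^2}\Big(1+\frac{\log^2X}{LX\lambda}\Big)\lesssim\frac X{L^2}.$$
This proves Lemma \ref{cover}.\qed

\section{The large sieve and the proof of Theorem \ref{AP}}\label{secAP}

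In this section implied constants are absolute unless a subscript says otherwise.

\subsection{An inequality for few frequencies}

\begin{lem}\label{restr}
Let $M,D,w\in\N$ and $a\in\Z$, where $M\ge32$ and every prime $p\le w$ divides $D$. Let $B\subseteq\{0,\dots,M-1\}$ be such that no number $a+Db$ with $b\in B$ has a prime factor $p\le M^{1/5}$. Put $S(\theta)=\sum_{b\in B}e(b\theta)$. Then every set $\Omega\subseteq\Z_M$ with $K\ge1$ elements satisfies
$$\sum_{\xi\in\Omega}|S(\xi/M)|^2\lesssim\min\Big\{\log2K,\ 1+\frac{K^2}w\Big\}\frac D{\phi(D)}\frac M{\log M}\,|B|.$$
\end{lem}

\begin{proof}
Put $R=M^{1/5}$ and work modulo $1$. Distinct fractions with denominators at most $R^2$ are at least $R^{-4}\ge2/M$ apart. So for distinct $\xi,\xi'\in\Omega$, at most one such fraction lies at distance less than $1/M$ from $(\xi-\xi')/M$, and it is not $0$. When it exists, select a prime factor of its reduced denominator. Let $E$ be the product of the selected primes, of which there are at most $K^2$. Let $\mathcal S$ be the set of square--free $s\le R$ coprime to $DE$.

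Consider the points $\xi/M+r/s$, where $\xi\in\Omega$, $s\in\mathcal S$, and $r$ is a reduced residue modulo $s$. They are at least $1/M$ apart. This is clear for two points with the same $\xi$. If two points with $\xi\ne\xi'$ were closer, then $r'/s'-r/s$ would be the fraction attached to $\xi,\xi'$ above. This is impossible, because its denominator is coprime to $E$.

Let $\sum^*$ denote a sum over reduced residues modulo $s\in\mathcal S$. For $b\in B$ we have $(a+Db,s)=1$, so the Ramanujan sum $\sum_r^*e(r(a+Db)/s)$ equals $\mu(s)=\pm1$. By the Cauchy--Schwarz inequality, and since $(D,s)=1$,
$$|S(\theta)|^2=\Big|\sideset{}{^*}\sum_re(ra/s)S(\theta+rD/s)\Big|^2\le\phi(s)\sideset{}{^*}\sum_r|S(\theta+r/s)|^2.$$
We take $\theta=\xi/M$, sum over $s$ and $\xi$, and apply Lemma \ref{LS} to get
\begin{equation}\label{sieve}
\sum_{s\in\mathcal S}\frac1{\phi(s)}\sum_{\xi\in\Omega}|S(\xi/M)|^2\le2M|B|.
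\end{equation}

Now $1/\phi(s)$ is the sum of $1/m$ over all $m$ with the same prime factors as $s$, and $DE/\phi(DE)$ is the sum of $1/m$ over all $m$ whose prime factors divide $DE$. Hence
$$\frac D{\phi(D)}\prod_{p\mid E,\ p\nmid D}\frac p{p-1}\cdot\sum_{s\in\mathcal S}\frac1{\phi(s)}=\frac{DE}{\phi(DE)}\sum_{s\in\mathcal S}\frac1{\phi(s)}\ge\sum_{m\le R}\frac1m\ge\frac{\log M}5.$$
For any $v\in\N$, the primes $p>v$ contribute at most $\prod_{i=1}^{K^2}\frac{v+i}{v+i-1}=1+K^2/v$ to the product over $p$. Taking $v=w$ shows that this product is at most $1+K^2/w$. Taking $v=K^2$ and using Mertens' estimate shows that it is $O(\log2K)$. The lemma now follows from \eqref{sieve}.
\end{proof}

\subsection{Passing to $\Z_M$}
Fix $\alpha>0$. Suppose that a progression $Q$ with $L$ terms and difference $d$ contains a progression--free set $B_0$ of primes with $|B_0|>\alpha\frac d{\phi(d)}\frac L{\log L}$. We shall choose $w\in\N$ depending only on $\alpha$, and reach a contradiction when $L$ is large in terms of $\alpha$ and $w$. Put
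$$W=w!,\qquad D=dW,\qquad M=2\lceil L/W\rceil+1.$$

Since $Q$ contains two primes, its terms are coprime to $d$. Split $Q$ into $W$ progressions with difference $D$. Exactly $\phi(D)/\phi(d)$ of them lie in reduced classes modulo $D$, and each of the others contains at most one prime. Discard from $B_0$ these at most $W$ primes, and also the primes up to $M^{1/5}$. At least half of $B_0$ remains. By the pigeonhole principle there are $a\in\Z$ and a progression--free set of integers $B\subseteq[0,M/2)$ such that $a+Db$ is a prime exceeding $M^{1/5}$ for every $b\in B$, and
\begin{equation}\label{Bsize}
|B|\ge\frac\alpha2\frac d{\phi(D)}\frac L{\log L}\ge\frac\alpha5\frac D{\phi(D)}\frac M{\log M}.
\end{equation}

Write $\E$ for the average over $\Z_M$, and $\widehat f(\xi)=\E_xf(x)e(x\xi/M)$. Norms of Fourier transforms are taken with respect to counting measure. Let $f=\frac M{|B|}\mathbf 1_B$, so that $\E f=1$ and $\widehat f(\xi)=S(\xi/M)/|B|$. Lemma \ref{restr} and \eqref{Bsize} give
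\begin{equation}\label{key}
\sum_{\xi\in\Omega}|\widehat f(\xi)|^2\le C_\alpha\min\Big\{\log(2|\Omega|),\ 1+\frac{|\Omega|^2}w\Big\}\qquad(\emptyset\ne\Omega\subseteq\Z_M),
\end{equation}
where $C_\alpha$ depends only on $\alpha$, and in particular not on $w$.

\subsection{Smoothing}
List $\Z_M$ as $\xi_1,\xi_2,\dots$ in order of decreasing $|\widehat f|$. The first bound in \eqref{key} gives $|\widehat f(\xi_k)|^2\le C_\alpha k^{-1}\log2k$. Hence $\|\widehat f\|_3\lesssim_\alpha1$, and for each $\eps\in(0,1)$ there is $K=K(\alpha,\eps)\in\N$ with
\begin{equation}\label{tail}
\sum_{k>K}|\widehat f(\xi_k)|^3\le\eps^3.
\end{equation}

For $j\ge0$ let $\Gamma_j=\{n_1\xi_1+\dots+n_K\xi_K:0\le n_k\le j\}$, so that $1\le|\Gamma_j|\le(j+1)^K$. Choose $J=J(\alpha,\eps)\in\N$ with $(1+\eps)^J>(J+1)^K$. Then $|\Gamma_{j+1}|\le(1+\eps)|\Gamma_j|$ for some $j<J$. Put $\Gamma=\Gamma_j$ and form the kernel of Fej\'er type
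$$\beta(x)=\frac1{|\Gamma|}\Big|\sum_{\zeta\in\Gamma}e(x\zeta/M)\Big|^2,\qquad\widehat\beta(\xi)=\frac{|\Gamma\cap(\Gamma+\xi)|}{|\Gamma|}\in[0,1].$$
For $k\le K$ both $\Gamma$ and $\Gamma+\xi_k$ lie in $\Gamma_{j+1}$, so $\widehat\beta(\xi_k)\ge1-\eps$. Define $g(x)=\E_yf(x-y)\beta(y)$. Then $g\ge0$, $\E g=1$ and $\widehat g=\widehat f\,\widehat\beta$. By \eqref{tail},
\begin{equation}\label{close}
\|\widehat f-\widehat g\|_3\le\eps\|\widehat f\|_3+\eps\lesssim_\alpha\eps.
\end{equation}
Moreover, $\widehat g$ is supported on $\Gamma-\Gamma$, which has at most $J^{2K}$ elements. We now set $w=J^{4K}$, a number depending only on $\alpha$ and $\eps$. Parseval's identity and the second bound in \eqref{key} give
\begin{equation}\label{L2}
\E g^2\le\sum_{\xi\in\Gamma-\Gamma}|\widehat f(\xi)|^2\le2C_\alpha.
\end{equation}

\subsection{Counting progressions and completing the proof}
Consider the trilinear form
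$$\Lambda_3(f_1,f_2,f_3)=\E_{x,y}f_1(x)f_2(x+y)f_3(x+2y)=\sum_\xi\widehat{f_1}(\xi)\widehat{f_2}(-2\xi)\widehat{f_3}(\xi).$$
As $M$ is odd, H\"older's inequality bounds it by $\prod_i\|\widehat{f_i}\|_3$. Replacing $f$ by $g$ in one argument at a time, and using $|\widehat g|\le|\widehat f|$ and \eqref{close}, we obtain
$$|\Lambda_3(f,f,f)-\Lambda_3(g,g,g)|\le3\|\widehat f\|_3^2\,\|\widehat f-\widehat g\|_3\lesssim_\alpha\eps.$$

Let $G=\{x:g(x)\ge1/2\}$. By \eqref{L2} we have $1/2\le\E(g\mathbf 1_G)\le(2C_\alpha|G|/M)^{1/2}$, so $|G|\ge M/(8C_\alpha)$. Theorem \ref{RV} yields $\Lambda_3(g,g,g)\ge\kappa/8$, where $\kappa>0$ depends only on $\alpha$. On the other hand, $B\subseteq[0,M/2)$ is progression--free, so it contains only trivial progressions modulo $M$. Thus $\Lambda_3(f,f,f)=M/|B|^2$, and \eqref{Bsize} gives
$$\kappa\lesssim_\alpha\eps+\frac{\log^2M}M.$$
Choose $\eps$ small enough in terms of $\alpha$. This fixes $K$, $J$ and $w$, and the last inequality then fails for all large $L$. Theorem \ref{AP} is proved.\qed

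\section{Proof of Theorem \ref{main}}\label{secmain}

Let $A\subseteq\PP_h$ be progression--free and let $\alpha>0$. For large $X$ we apply Theorem \ref{AP} to each progression given by Lemma \ref{cover}. Since $\log L\simeq\log X$,
\begin{equation}\label{dyadic}
\big|A\cap\{\lfloor h(n)\rfloor:X<n\le2X\}\big|\le\sum_{Q\in\mathcal Q}|A\cap Q|\le\frac{\alpha L}{\log L}\sum_{Q\in\mathcal Q}\frac{d_Q}{\phi(d_Q)}\lesssim\frac{\alpha X}{\log X}.
\end{equation}
Every element of $A\cap[1,N]$ equals $\lfloor h(n)\rfloor$ for some $n\le Y$, where $Y=\vp(N+1)\simeq\vp(N)$. Sum \eqref{dyadic} over those $X\in\{Y/2,Y/4,\dots\}$ which exceed $\sqrt Y$, and count the remaining $n\le2\sqrt Y$ trivially. As $\alpha$ is arbitrary and $\log Y\simeq\log N$, we get
$$|A\cap[1,N]|=o\big(\vp(N)/\log N\big).$$
By Lemma \ref{count}, $A$ has relative density zero in $\PP_h$.\qed

\begin{rem}\label{KM}
Kelley and Meka \cite{KM} (see also \cite[Theorem 1]{BS}) proved that a progression--free subset of $\{1,\dots,L\}$ has $O(L\exp(-c_0(\log L)^{1/12}))$ elements, for an absolute $c_0>0$. This much deeper result can replace Theorem \ref{AP} in \eqref{dyadic}, and then only the bound $|\mathcal Q|\lesssim X/L$ from Step 1 of Section \ref{seccover} is needed. The same summation gives
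$$|A\cap[1,N]|\lesssim\vp(N)\exp\big(-c_1(\log N)^{1/12}\big),\qquad c_1=c_1(c)>0,$$
for all $c\in[1,2)$ and every progression--free set $A$ of values $\lfloor h(n)\rfloor$, prime or not. For $h(x)=x^c$ with $1<c<12/11$, a saving of $\exp(-c_1(\log\log N)^{1/9})$ was obtained by transference in \cite{CCH}.
\end{rem}

\section{Proof of Lemma \ref{count}}\label{seccount}

Let $\gamma>11/12$ and let $N$ be a large real number. Put $\Delta=\vp'(3N)\simeq\vp(N)/N$ and $H=\lceil2C_0/\Delta\rceil$. We first show that, uniformly for $1\le m\le H$,
\begin{equation}\label{expsum}
\Big|\sum_{N<n\le2N}\Lambda(n)e(m\vp(n))\Big|\le N^{11/12+o(1)}.
\end{equation}
Write $F=m\vp$, $\eta=|F''(N)|$ and $\Phi(x)=x^2F''(x)$. By Lemma \ref{index} we have $|\vp''(N)|=N^{\gamma-2+o(1)}$ and $|\vp''(N)|\lesssim\vp'(N)/N$, and $-x^2\vp''(x)$ has the non--zero index $\gamma$. Therefore
$$N^{-7/6}\le\eta\lesssim N^{-1},\qquad\text{and}\qquad|F''|\simeq\eta,\quad|\Phi'|\simeq N\eta\quad\text{on }[N,2N].$$
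We insert Lemma \ref{vaughan}, with $U=N^{1/6}$, into the sum in \eqref{expsum}.

\subsection{The linear sums}
For $k\le U^2$ and any interval $I\subseteq(N/k,2N/k]$, Lemma \ref{vdc} gives
$$\sum_{l\in I}e(F(kl))\lesssim\frac Nk(k^2\eta)^{1/2}+(k^2\eta)^{-1/2}\lesssim N^{1/2}+\frac{N^{7/12}}k.$$
The coefficients $\mu_{\le U}$ and $\mu_{\le U}*\Lambda_{\le U}$ are $O(\log N)$ and are supported on $k\le U^2$. After the factor $\log l$ is removed by partial summation, the first two terms of Vaughan's identity therefore contribute at most $N^{5/6+o(1)}$.

\subsection{The bilinear sums}
By dyadic decomposition and the divisor bound, the third term contributes at most $N^{o(1)}$ times the largest modulus of a sum
$$T=\sum_{K<k\le2K}\ \sum_{\substack{K'<l\le2K'\\N<kl\le2N}}a_kb_l\,e(F(kl)),\qquad|a_k|,|b_l|\le1,\quad K,K'\ge U,\quad KK'\simeq N.$$
By symmetry we may assume that $K\lesssim N^{1/2}$. Cut $(K,2K]$ into $O(K/U)$ intervals $I$ of length at most $U$, and let $T_I$ be the part of $T$ with $k\in I$. The Cauchy--Schwarz inequality in $l$ gives
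$$|T_I|^2\lesssim\frac NK\sum_{k,k'\in I}\Big|\sum_le\big(F(kl)-F(k'l)\big)\Big|,$$
where $l$ runs over the subinterval of $(K',2K']$ on which $kl,k'l\in(N,2N]$. For $k\ne k'$, the second derivative of the phase in $l$ is $l^{-2}(\Phi(kl)-\Phi(k'l))$, whose modulus is $\simeq|k-k'|K\eta$. By Lemma \ref{vdc} the inner sum is then
$$\lesssim\frac NK(UK\eta)^{1/2}+(K\eta)^{-1/2}\lesssim N^{7/12}K^{-1/2}.$$
Adding the terms with $k=k'$ and using $K\lesssim N^{1/2}$, we find
$$|T_I|^2\lesssim\frac NK\Big(\frac{UN}K+\frac{U^2N^{7/12}}{K^{1/2}}\Big)\lesssim\frac{UN^2}{K^2}.$$
Hence $T\lesssim NU^{-1/2}=N^{11/12}$, which proves \eqref{expsum}.

\subsection{Completing the proof}
Apply Lemma \ref{ET} with $t_n=-\vp(n)$ and $w_n=\Lambda(n)$ for $N<n\le2N$. By \eqref{expsum}, Chebyshev's estimate and $\gamma>11/12$,
$$\sum_{\substack{N<n\le2N\\\{-\vp(n)\}<\Delta}}\Lambda(n)\ge\frac\Delta2\sum_{N<n\le2N}\Lambda(n)-N^{11/12+o(1)}\gtrsim\vp(N).$$
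Higher powers of primes contribute at most $N^{1/2+o(1)}$. So there are $\gtrsim\vp(N)/\log N$ primes $p\in(N,2N]$ with $\{-\vp(p)\}<\Delta$. For each of them the integer $n=\lceil\vp(p)\rceil$ satisfies
$$\vp(p)\le n<\vp(p)+\Delta\le\vp(p+1),$$
because $\vp'$ is decreasing. Thus $p=\lfloor h(n)\rfloor\in\PP_h$. Since $\vp(N)\simeq\vp(2N)$, Lemma \ref{count} follows.\qed

\end{document}
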